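\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Locally rigid actions of solvable\\ Baumslag--Solitar groups in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\fX{\mathfrak{X}}
\def\fg{\mathfrak{g}}
\def\cR{{\mathcal R}}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}

\begin{document}
\maketitle

\begin{abstract}
The group $BS(1,k)$ acts on polynomials of degree at most $n$ by affine substitutions. We prove that the induced actions on $S^n$, $\RR\PP^n$ and $\CC\PP^n$ are locally rigid. Thus $BS(1,k)$ has a locally rigid action in every dimension. This extends a theorem of Burslem and Wilkinson for the circle.
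\end{abstract}

\section{Introduction}
A smooth action of a finitely generated group on a closed manifold is {\it locally rigid} if every smooth action that is sufficiently $C^\infty$-close to it on the generators is conjugate to it by a diffeomorphism. Here and below, smooth means $C^\infty$. The usual sources of local rigidity are higher rank and Property (T); see \cite{Fi07}. A very small group with neither feature is the solvable Baumslag--Solitar group
\[
 BS(1,k)=\langle a,b \mid aba^{-1}=b^k\rangle, \qquad k \geq 2.
\]
We identify it with the group generated by $a(z)=kz$ and $b(z)=z+1$.

\begin{thm}[Burslem and Wilkinson \cite{BW04}]
\label{thm:BW}
Every faithful real analytic action of $BS(1,k)$ on the circle is locally rigid.
\end{thm}

Does $BS(1,k)$ have a locally rigid action in any higher dimension? To our knowledge this has remained open, even for surfaces. Guelman and Liousse \cite{GL13} studied actions of $BS(1,k)$ on surfaces, and their model action on the torus is not locally rigid. McCarthy \cite{Mc10} showed that no faithful action is $C^1$-close to the trivial one. The positive results in higher dimension concern larger groups. Asaoka \cite{As12} proved that perturbations of the conformal action of $\ZZ[1/k]^n\rtimes\ZZ$ on $S^n$ remain conformal. Okada \cite{Ok21} treated nilpotent-by-cyclic groups on the boundaries of rank one symmetric spaces, and obtained local rigidity in the quaternionic and octonionic cases. Wilkinson and Xue \cite{WX20} proved rigidity theorems for abelian-by-cyclic groups on tori.

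In the examples of Asaoka and Okada, the normal subgroup has a dense orbit, and the perturbations are classified by a computation at the global fixed point. For the actions below, the orbits of the normal subgroup $\ZZ[1/k]$ lie on curves, whatever the dimension of the manifold.

Let $\KK$ be $\RR$ or $\CC$, and consider the non-zero polynomials $P(z)$ over $\KK$ of degree at most $n$. Let $M$ be their quotient by the positive numbers or by $\RR^\times$ if $\KK=\RR$, and by $\CC^\times$ if $\KK=\CC$. So $M$ is $S^n$, $\RR\PP^n$ or $\CC\PP^n$. We use the same letter for a polynomial and its class. The formula
\[
 \rho_0(g)P=P\circ g^{-1}
\]
defines a faithful action $\rho_0$ of $BS(1,k)$ on $M$. It moves the roots of $P$ by $g$.

\begin{Mthm}
For all $k\geq 2$ and $n \geq 1$, the action $\rho_0$ of $BS(1,k)$ on each of $S^n$, $\RR\PP^n$ and $\CC\PP^n$ is locally rigid.
\end{Mthm}

In view of Theorem \ref{thm:BW}, we assume $\dim M\geq 2$ from now on. In this case we show more: it suffices that the perturbation be $C^l$-small for some finite $l$, and the conjugacy is then $C^1$-close to the identity.

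The rigidity cannot be seen at the fixed point. On $\CC\PP^1$, for example, $\rho_0$ is the M\"obius action. Near $\infty$, the map $a$ is a homothety and $b$ is the time-one map of a homogeneous quadratic vector field. Any other such vector field gives a germ of an action as well. They form a space of dimension six, while the linear changes of coordinates have dimension four. So the germ has moduli, and we must prove that they do not extend to $M$. The choice of the action also matters. The conformal action on $S^n$ generated by a homothety and one translation is not locally rigid for $n\geq 3$, since the homothety can be composed with a rotation about the direction of the translation.

We follow Weil's principle \cite{We64} that vanishing of the first cohomology implies local rigidity. The proof has three steps. First, a Newton scheme reduces the theorem to a tame estimate for approximate cocycles. This step is standard, and follows Moser \cite{Mo90} and Damjanovi\'c and Katok \cite{DK10}. Second, we construct a primitive of an approximate cocycle on each set $\{P(s)\neq 0\}$, and estimate how it jumps when $s$ crosses a root of $P$. The jump is regular in the direction of the other roots, as we see by zooming in on the root. The sum of all jumps is regular in the direction of the finite roots, as we see by zooming out. Together these facts control each jump. Where there are no roots, we use a linear version of the estimate by which Asaoka \cite{As12} shows that the germ of $b$ is determined by a finite jet. Third, an exact cocycle gives a rational $1$-form with poles at the roots of $P$. Smoothness at the moment when a complex root reaches the real axis forces all residues to vanish. The cocycle then comes from a holomorphic deformation, and these are trivial.

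In Section \ref{sec:app} we deduce local rigidity for the action of an $S$-arithmetic group on $\RR\PP^n$.

\section{Proof of Main Theorem}

\subsection{Reduction to a linear estimate}
Put $\Gamma=BS(1,k)$. We write $g$ for $\rho_0(g)$, and $g_*$ for the induced map on vector fields. Let $\fX$ be the space of smooth vector fields on $M$. We denote the $C^r$-norm by $\|\cdot\|_r$, and the supremum over a set $K$ of the derivatives of order at most $r$ by $\|\cdot\|_{r,K}$.

A {\it cochain} is a pair $c=(c(a),c(b))\in\fX^2$. It extends to the free group on $a,b$ by the rule $c(uv)=c(u)+u_*c(v)$. Define $d_0:\fX\to\fX^2$ and $d_1:\fX^2\to\fX$ by
\[
 d_0h=(h-a_*h,\;h-b_*h), \qquad d_1c=c(aba^{-1}b^{-k}).
\]
Then $d_1d_0=0$ and $\|d_1c\|_r\leq C_r\|c\|_r$. If two words $u,u'$ represent the same element of $\Gamma$, then $c(u)-c(u')$ is a finite sum of terms $\pm g_*d_1c$, whose form depends only on $u$ and $u'$.

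\begin{prop}
\label{prop:split}
There are an integer $\sigma\geq 1$ and constants $C_r$ with the following property. For every cochain $c$ there is $h\in\fX$ such that, for all $r\geq 0$,
\[
 \|h\|_r\leq C_r\|c\|_{r+\sigma},\qquad
 \|c-d_0h\|_r\leq C_r\|d_1c\|_{r+\sigma}.
\]
\end{prop}

The proof occupies Subsections \ref{sec:primitives}--\ref{sec:split}. We first deduce the theorem.

\begin{proof}[Proof of Main Theorem]
We use the standard estimates for compositions and inverses, the interpolation inequalities, and smoothing operators $S_\tau$ $(\tau\geq1)$ with
\[
 \|S_\tau h\|_{r+i}\leq C\tau^i\|h\|_r,\qquad
 \|h-S_\tau h\|_0\leq C\tau^{-r}\|h\|_r;
\]
see \cite{Ha82}. Fix a Riemannian metric, and let $\exp(h)$ be the map $x\mapsto\exp_x h(x)$.

An action $\rho$ close to $\rho_0$ is given by a small cochain $c$, through $\rho(g)=\exp(c(g))\circ\rho_0(g)$ for $g=a,b$. The linear part of the relation $\rho(aba^{-1}b^{-k})=\mathrm{id}$ is $d_1c$. Hence $\|d_1c\|_\sigma\leq C\|c\|_{\sigma+2}^2$ when $\|c\|_{\sigma+2}$ is small. Take $h$ from Proposition \ref{prop:split}, put $H=\exp(S_\tau h)$, and let $c'$ be the cochain of $H^{-1}\rho H$. It differs from $c-d_0S_\tau h$ by a term whose $C^0$-norm is at most $C(\|c\|_2+\|S_\tau h\|_2)^2$. So, for $r\geq\sigma$,
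\begin{equation}
\label{eqn:step}
\begin{split}
 \|c'\|_0 &\leq C\|c\|_{\sigma+2}^2+C_r\tau^{\sigma-r}\|c\|_r,\\
 1+\|c'\|_r &\leq C_r\tau^\sigma(1+\|c\|_r).
\end{split}
\end{equation}

Put $l=5(3\sigma+1)(\sigma+2)$, take $\tau_0$ large, and put $\tau_{j+1}=\tau_j^{3/2}$. Starting from $c_0=c$, repeat the construction with $\tau=\tau_j$ to obtain $h_j$, $H_j$ and $c_{j+1}$. We claim that
\[
 \|c_j\|_0\leq\tau_j^{-1},\qquad 1+\|c_j\|_l\leq\tau_j^{3\sigma}.
\]
This holds for $j=0$ if $\|c\|_l\leq\tau_0^{-1}$. If it holds for $j$, then interpolation gives $\|c_j\|_{\sigma+2}\leq C\tau_j^{-4/5}$. By (\ref{eqn:step}),
\[
 \|c_{j+1}\|_0\leq C\tau_j^{-8/5}+C_l\tau_j^{4\sigma-l},\qquad
 1+\|c_{j+1}\|_l\leq C_l\tau_j^{4\sigma},
\]
which gives the claim for $j+1$ when $\tau_0$ is large.

For each $r$, the second inequality of (\ref{eqn:step}) shows that $\tau_j^{-3\sigma}\|c_j\|_r$ is bounded in $j$. Interpolating with a sufficiently high norm, we get $\|c_j\|_r=O(\tau_j^{-1/2})$ for each $r$, and the same bound for $h_j$. Therefore $H_0\circ\cdots\circ H_j$ converges in the $C^\infty$-topology. The limit is at $C^1$-distance $O(\tau_0^{-4/5})$ from the identity. So it is a diffeomorphism, and it conjugates $\rho$ to $\rho_0$.
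\end{proof}

\subsection{Local primitives}
\label{sec:primitives}
Put $D=\ZZ[1/k]$ and $b_s(z)=z+s$. Every element of $\Gamma$ has the form $b_sa^j$ with $s\in D$ and $j\in\ZZ$. For real $s$ let
\[
 U_s=\{P\in M \mid P(s)\neq0\}.
\]
Then $gU_s=U_{g(s)}$, and $U_0,U_1,\dots,U_n$ cover $M$.

On $U_0$ we use the coordinates $P=\pm(1+x_1z+\dots+x_nz^n)$. The sign matters only for $M=S^n$, where $U_0$ has two components. In that case, every statement about these coordinates and their origin applies to each component separately. If $\KK=\CC$, we use the real and imaginary parts of $x_i$.

The map $a$ is the linear contraction $x_i\mapsto k^{-i}x_i$. We say that a polynomial vector field $f$ has {\it weight} $j$ if $a_*f=k^jf$. Each monomial vector field has a weight $j\geq -n$, and each weight occurs for finitely many monomials. Monomials of weight zero have degree at most $n$. Put $N=n+2$, and call a vector field {\it $N$-flat} if its derivatives of order less than $N$ vanish at the origin.

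\begin{lemma}
\label{lemma:contract}
Let $K,K'\subset U_0$ be compact, with $K'$ a neighborhood of the origin. If $f$ is smooth near $K'$ and $N$-flat, then
\[
 \|a^{-m}_*f\|_{r,K\cap a^{-m}K'}\leq Ck^{-2m}\|f\|_{r+N,K'}
 \qquad (m\geq0),
\]
where $C$ does not depend on $f$ or $m$.
\end{lemma}
\begin{proof}
A derivative of order $i$ of $a^{-m}_*f$ at $x$ is bounded by $k^{m(n-i)}$ times the derivatives of order $i$ of $f$ at $a^mx$. This suffices if $i\geq N$. If $i<N$, Taylor's formula gives a further factor $Ck^{-m(N-i)}$.
\end{proof}

In particular, a smooth $a$-invariant vector field on $U_0$ is a polynomial of weight zero.

Fix a cochain $c$. On $U_0$, write $c(a)=T+f$, where $T$ is a polynomial of degree less than $N$ and $f$ is $N$-flat. Let $T_j$ be the part of $T$ of weight $j$, and put
\[
 h_0=\sum_{j\neq0}\frac{T_j}{1-k^j}-\sum_{m\geq1}a^{-m}_*f,
 \qquad w=T_0.
\]
By Lemma \ref{lemma:contract}, $h_0$ is smooth on $U_0$, and
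\begin{equation}
\label{eqn:h0}
 c(a)=h_0-a_*h_0+w.
\end{equation}
For each $s\in D$, fix a word $u_s$ representing $b_s$, with $u_0$ empty. For $s,t\in D$ define
\[
 h_s=c(u_s)+b_{s*}h_0 \ \text{ on } U_s,\qquad
 \mu_{s,t}=h_t-h_s \ \text{ on } U_s\cap U_t.
\]
We call $\mu_{s,t}$ the {\it jump} over $[s,t]$. Jumps are additive: $\mu_{s,t}+\mu_{t,t'}=\mu_{s,t'}$. They depend linearly on $c$, and for compact $K\subset U_s$ we have
\begin{equation}
\label{eqn:apriori}
 \|h_s\|_{r,K}\leq C\|c\|_{r+N}.
\end{equation}

Let $u$ be a word representing an element $g$ of slope $k^j$. We have $gb_s=b_{g(s)}a^j$, and $c(a^j)=h_0-a^j_*h_0+jw$ by (\ref{eqn:h0}). Comparing the words $uu_s$ and $u_{g(s)}a^j$, we obtain
\begin{equation}
\label{eqn:equiv}
 c(u)+g_*h_s=h_{g(s)}+j\,b_{g(s)*}w+E \quad\text{on } U_{g(s)},
\end{equation}
where $E$ is a finite sum of terms $\pm\gamma_*d_1c$ with $\gamma\in\Gamma$.

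\subsection{Estimates of the jumps}
Let $f$ be a smooth vector field on an open subset of $M$ that depends linearly on $c$. We say that $f$ is {\it controlled} at $P_0$ if there are a neighborhood $K$ of $P_0$, an integer $\sigma$ and constants $C_r$ such that
\begin{equation}
\label{eqn:controlled}
 \|f\|_{r,K}\leq C_r\left(\|d_1c\|_{r+\sigma}+\|c\|_\sigma\right)
 \quad\text{for all $r$ and $c$.}
\end{equation}
The point is that the norm of $c$ on the right does not depend on $r$. By (\ref{eqn:apriori}), the derivatives of a jump up to any fixed order satisfy such a bound. The polynomial $w$ is controlled at every point of $U_0$. So (\ref{eqn:equiv}) implies that
\begin{equation}
\label{eqn:almost}
 g_*\mu_{s,t}-\mu_{g(s),g(t)}
 \quad\text{is controlled at every point of } U_{g(s)}\cap U_{g(t)}.
\end{equation}
We will show that all jumps are controlled. For $i\in\ZZ$ put $g_i(z)=(z+i)/k$. Note that the value of $g_*f$ at $P$ is obtained from the value of $f$ at $P\circ g$.

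\begin{lemma}
\label{lemma:noroot}
If $P_0$ has no root in $[s,t]$, then $\mu_{s,t}$ is controlled at $P_0$.
\end{lemma}
\begin{proof}
Divide $[s,t]$ into intervals $g([0,1])$ with $g\in\Gamma$ of very small slope. Each $P_0\circ g$ is close to a constant polynomial. By additivity and (\ref{eqn:almost}), it suffices to treat $\mu=\mu_{0,1}$ at the origin of $U_0$.

Let $K$ be the set of $P\in M$ such that $|P'(z)|\leq|P(z)|$ on the closed complex unit disk. Such a $P$ has no root in the disk. The set $K$ is a compact neighborhood of the origin, and it is preserved by $P\mapsto P\circ g_i$ for $0\leq i<k$. Put $\cR=\sum_{i=0}^{k-1}g_{i*}$. Then
\[
 \cR^m=\sum_{i=0}^{k^m-1}(b_{i/k^m})_*\,a^{-m}_*.
\]
The maps $b_s$ with $0\leq s\leq1$ form a compact family, and the union of the sets $b_s^{-1}K$ is a compact subset of $U_0$. So Lemma \ref{lemma:contract} gives
\begin{equation}
\label{eqn:R}
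 \|\cR^mf\|_{r,K}\leq C_rk^{-m}\|f\|_{r+N,K}
 \quad\text{for $N$-flat $f$.}
\end{equation}
By (\ref{eqn:almost}), $\mu-\cR\mu$ is controlled on $K$. Write $\mu=T+\mu'$, with $T$ a polynomial of degree less than $N$ and $\mu'$ $N$-flat. Both $T$ and $\cR T$ are controlled by (\ref{eqn:apriori}). Hence $f=\mu'-\cR\mu'$ is controlled. It is $N$-flat, since $\Gamma$ fixes the origin. Now (\ref{eqn:R}) shows that $\mu'=\sum_{m\geq0}\cR^mf$ on $K$, and that $\mu'$ is controlled at the origin.
\end{proof}

We count $\infty$ as a root of $P$ of multiplicity $n-\deg P$. Let $S$ be a set of roots of $P_0$, invariant under conjugation if $\KK=\RR$. A polynomial near $P_0$ is the product of a factor whose roots are near $S$ and a factor whose roots are near the other roots of $P_0$. As the factors are coprime, this identifies a neighborhood of $P_0$ with a product of two manifolds. We say that $f$ is {\it controlled along $S$} at $P_0$ if (\ref{eqn:controlled}) holds for the derivatives with respect to the first factor.

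These local foliations are preserved by $\Gamma$, and control along $S$ implies control along a smaller set. If $f$ is controlled along both $S$ and its complement, then it is controlled. Indeed, after multiplication by a cutoff function, the pure derivatives of order at most $r$ in each factor bound the Sobolev norm of order $r$, by Plancherel's theorem. The Sobolev embedding then costs a fixed number of derivatives.

\begin{lemma}
\label{lemma:zoomin}
Let $s<t$ and $P_0\in U_s\cap U_t$. Then $\mu_{s,t}$ is controlled at $P_0$ along the set of roots outside $[s,t]$.
\end{lemma}
\begin{proof}
We use induction on the largest multiplicity $j$ of a root of $P_0$ in $[s,t]$. The case $j=0$ is Lemma \ref{lemma:noroot}. Let $j\geq1$. Surround each root in $[s,t]$ by a very short interval $g([-1,2])$, with $g\in\Gamma$ and the root in $g([0,1])$. The remaining intervals contain no root. By additivity, (\ref{eqn:almost}) and the induction hypothesis, it suffices to control $\mu=\mu_{-1,2}$ near the polynomials $\pm(z-y)^j$, $0\leq y\leq1$, along the roots near $\infty$.

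Near these polynomials we have coordinates $(y,q,x)$ given by
\begin{gather*}
 P(z)=\pm Q(z-y)R(z-y),\qquad y\in\RR,\\
 Q=z^j+q_1z^{j-1}+\dots+q_j,\quad \operatorname{Re}q_1=0,\qquad
 R=1+x_1z+\dots+x_{n-j}z^{n-j}.
\end{gather*}
In them, the map $P\mapsto P\circ g_i$ is affine:
\begin{equation}
\label{eqn:affine}
 y\mapsto ky-i,\qquad q_m\mapsto k^mq_m,\qquad x_m\mapsto k^{-m}x_m.
\end{equation}
Using maximum norms, put
\begin{align*}
 B &=\{-\tfrac12\leq y\leq\tfrac32,\ |q|\leq\delta,\ |x|\leq\epsilon\},\\
 B' &=\{0\leq y\leq1,\ \delta\leq|q|\leq k^n\delta,\ |x|\leq\epsilon\}.
\end{align*}
Take $\delta$ and $\epsilon$ so small that, on both sets, $j$ roots lie within $1/(2k)$ of $y$ and the others have modulus greater than $4$. At a point of $B'$ the polynomial $Q$ has no real root of multiplicity $j$, because $q\neq0$ and $\operatorname{Re}q_1=0$. By induction and compactness, the $x$-derivatives of $\mu$ are controlled on $B'$.

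For $P\in B$, choose an integer $i$ with $ky-i\in[0,1]$. Only finitely many $i$ occur, and $P\circ g_i\in B\cup B'$. There is no root of $P$ between $-1$ and $g_i(-1)$, or between $g_i(2)$ and $2$. By Lemma \ref{lemma:noroot} and (\ref{eqn:almost}), $\mu-g_{i*}\mu$ is controlled on the compact set $B\cap\{0\leq ky-i\leq1\}$.

Let $A_r$ and $A_r'$ be the maxima, over $B$ and $B'$ respectively, of the absolute values of the $x$-derivatives of order exactly $r$ of the components of $\mu$. By (\ref{eqn:affine}),
\[
 A_r\leq k^{n-r}\max(A_r,A_r')
 +C_r\left(\|d_1c\|_{r+\sigma}+\|c\|_\sigma\right).
\]
For $r>n$ we have $k^{n-r}\leq1/2$, and this gives the required bound on $A_r$. For $r\leq n$ we use (\ref{eqn:apriori}).
\end{proof}

\begin{lemma}
\label{lemma:zoomout}
Every jump $\mu_{s,t}$ is controlled at every point $P_0$ of $U_s\cap U_t$.
\end{lemma}
\begin{proof}
Let $d=\deg P_0$. By Lemma \ref{lemma:noroot} we may assume $d\geq1$. By descending induction, we may assume the statement at all polynomials of degree greater than $d$.

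We first show that $\mu=\mu_{-1,1}$ is controlled at $\pm z^d$ along the root $0$. Use the coordinates
\[
 P=\pm(z^d+q_1z^{d-1}+\dots+q_d)(1+x_1z+\dots+x_{n-d}z^{n-d}).
\]
The map $P\mapsto P\circ a$ is given by $q_m\mapsto k^{-m}q_m$ and $x_m\mapsto k^mx_m$. It sends $B=\{|q|\leq\delta,\ |x|\leq\delta\}$ into $B\cup B'$, where $B'=\{|q|\leq\delta,\ \delta\leq|x|\leq k^n\delta\}$ and $\delta$ is small. The polynomials in $B'$ have degree greater than $d$, so $\mu$ is controlled on $B'$. (If $d=n$, then $B'$ is empty.) The polynomials in $B$ have no root in $[-k,-1]\cup[1,k]$, so $\mu-a_*\mu$ is controlled on $B$. The last paragraph of the previous proof now applies to the $q$-derivatives of $\mu$.

As $m\to\infty$, the class of $P_0\circ a^m$ tends to that of $\pm z^d$. By (\ref{eqn:almost}), for $L=k^m$ large, $\mu_{-L,L}$ is controlled at $P_0$ along the set of all finite roots.

Let $y$ be a real root of $P_0$, and let $s'<y<t'$ be points of $D$ such that $[s',t']$ contains no other root. By Lemma \ref{lemma:zoomin}, $\mu_{s',t'}$ is controlled along the roots different from $y$. On the other hand, for $L$ large,
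\[
 \mu_{s',t'}=\mu_{-L,L}-\mu_{-L,s'}-\mu_{t',L}.
\]
The first term on the right is controlled along $\{y\}$ by the previous paragraph, and so are the other two by Lemma \ref{lemma:zoomin}. Hence $\mu_{s',t'}$ is controlled at $P_0$. Additivity and Lemma \ref{lemma:noroot} finish the proof.
\end{proof}

Take a partition of unity $\chi_0,\dots,\chi_n$ subordinate to $U_0,\dots,U_n$, and put
\[
 Gc=\sum_{s=0}^n\chi_sh_s,\qquad \Pi c=c-d_0Gc.
\]

\begin{cor}
\label{cor:garding}
There is $\sigma_0\geq N$ such that, for all $r$ and $c$,
\[
 \|Gc\|_r\leq C_r\|c\|_{r+N},\qquad
 \|\Pi c\|_r\leq C_r\left(\|d_1c\|_{r+\sigma_0}+\|c\|_{\sigma_0}\right).
\]
\end{cor}
\begin{proof}
The first inequality follows from (\ref{eqn:apriori}). By Lemma \ref{lemma:zoomout}, $Gc-h_t=\sum_s\chi_s\mu_{t,s}$ is controlled on $U_t$ for every $t\in D$. By (\ref{eqn:equiv}), $c(g)+g_*Gc-Gc$ is then controlled at every point of $M$, for $g=a,b$. The second inequality follows by compactness.
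\end{proof}

\subsection{Vanishing of the first cohomology}

\begin{prop}
\label{prop:vanishing}
If $d_1c=0$, then $c=d_0h$ for some $h\in\fX$.
\end{prop}

We will use a complexification $Y$. If $\KK=\RR$, let $Y=\CC\PP^n$ be the space of classes of complex polynomials. If $\KK=\CC$, let $Y=\CC\PP^n\times\CC\PP^n$, with $M$ embedded by $P\mapsto(P,\bar P)$, where the bar conjugates the coefficients. The {\it roots} of a point $(P_1,P_2)$ are those of $P_1P_2$. In both cases, let $Y_s$ be the set of points that do not have $s$ as a root. The complex affine group acts on $Y$. A polynomial vector field on a component of $U_0$ extends to an algebraic vector field on $Y_0$.

The Euler sequence gives $H^1(Y,TY)=0$. It also shows that the space $\fg$ of holomorphic vector fields on $Y$ consists of one or two copies of $\mathfrak{sl}_{n+1}(\CC)$.

\begin{lemma}
\label{lemma:finite}
We have $\fg^\Gamma=0$ and $H^1(\Gamma,\fg)=0$.
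\end{lemma}
\begin{proof}
The action on $\fg$ extends to $\PGL_2(\CC)$. By the Clebsch--Gordan formula, $\fg$ is a sum of irreducible modules $V$ of dimension $2j+1$, with $1\leq j\leq n$. The $b$-invariant vectors of $V$ form a line, on which $a_*$ acts by $k^j$. So $d_0:V\to V^2$ is injective. We have
\[
 d_1c=(1-b_*^k)\,c(a)+(a_*-1-b_*-\dots-b_*^{k-1})\,c(b).
\]
The quotient $V/(1-b_*^k)V$ is a line, on which $b_*=1$ and $a_*=k^{-j}\neq k$. So $d_1:V^2\to V$ is surjective. By dimension, $\ker d_1=\operatorname{im}d_0$.
\end{proof}

In the rest of this subsection we assume $d_1c=0$. Then $E=0$ in (\ref{eqn:equiv}).

\begin{lemma}
\label{lemma:integral}
We have $w=0$, and hence $g_*\mu_{s,t}=\mu_{g(s),g(t)}$ for all $g \in \Gamma$. Moreover, there is a polynomial vector field $v$ of weight one on $U_0$ such that
\begin{equation}
\label{eqn:integral}
 \mu_{s,t}(P)=\int_s^t(b_{z*}v)(P)\,dz
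\end{equation}
whenever $P$ has no root in $[s,t]$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_{0,1}$. By (\ref{eqn:equiv}), near the origin,
\begin{equation}
\label{eqn:relation}
 a_*\mu=\sum_{i=0}^{k-1}b^i_*\mu+(b^k_*-1)w.
\end{equation}
The generator of the flow $b_z$ is a polynomial vector field of weight one. So $b_{z*}$ acts on Taylor series at the origin as $e^{zL}$, where $L$ raises the weight by one. In particular, $\int_0^te^{zL}\,dz$ is invertible on Taylor series for $t\neq0$. Write the Taylor series of $\mu$ as $\int_0^1e^{zL}v\,dz$. After cancelling $\int_0^ke^{zL}\,dz$, Equation (\ref{eqn:relation}) becomes
\[
 k^{-1}a_*v-v=Lw.
\]
The right side has weight one, and the left side has no part of weight one. So $Lw=0$, and $v$ is a polynomial of weight one.

Since $Lw=0$, the holomorphic vector fields $b_{s*}w$ on the sets $Y_s$ agree on overlaps. They define an element of $\fg^\Gamma$. Hence $w=0$, and the jumps are equivariant by (\ref{eqn:equiv}).

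Since $a_*v=kv$, the right side of (\ref{eqn:integral}) is also additive and equivariant. For $(s,t)=(0,1)$, the difference of the two sides is thus $N$-flat and fixed by $\cR$. It vanishes near the origin by (\ref{eqn:R}). The general case follows by subdividing $[s,t]$.
\end{proof}

Fix a component of $U_0$, and extend $v$ from it to $Y_0$. For $y\in Y$, put
\[
 \Omega_y=(b_{z*}v)(y)\,dz.
\]
This is a rational $1$-form in $z$ with values in $T_yY$, and its poles in $\CC$ are among the roots of $y$. The next lemma is the reason why deformations of the germ do not extend to $M$.

\begin{lemma}
\label{lemma:residue}
All residues of $\Omega_y$ vanish.
\end{lemma}
\begin{proof}
Write $\Res(y,z)$ for the residue at a simple root $z$. It is a rational function of the pair $(y,z)$, regular as long as the root is simple. We first show that, for generic $y$, it does not depend on the root.

Suppose that $\KK=\RR$, so that $n\geq2$. Take $P_0=\pm z^2R$, where $R(0)=1$, $R$ has no root in the closed unit disk, and the sign is that of the chosen component. Near $P_0$, the two small roots are $z_\pm=m\pm\sqrt\Delta$, where $m$ and $\Delta$ belong to a system of real analytic coordinates. We have
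\[
 \Res(P,z_+)-\Res(P,z_-)=\sqrt\Delta\cdot F(P),
\]
where $F$ is meromorphic, with poles only along $\Delta=0$. Let $I(P)$ be the mean of the integrals of $\Omega_P$ from $-1$ to $1$ along the upper and the lower unit semicircles. It is analytic near $P_0$. If $\Delta<0$, then $P$ has no root in $[-1,1]$. Taking $z_+$ in the upper half plane, we get from (\ref{eqn:integral}) and the residue theorem that
\[
 \mu_{-1,1}(P)=I(P)+\pi i\left(\Res(P,z_+)-\Res(P,z_-)\right).
\]
The left side is smooth across $\Delta=0$. The last term is a series in odd powers of $|\Delta|^{1/2}$. Therefore $F=0$. The variety of triples $(P,z,z')$, where $z$ and $z'$ are distinct roots of a complex polynomial $P$, is irreducible. So $\Res(P,z)=\Res(P,z')$ for any two roots of a generic $P$.

Suppose that $\KK=\CC$. Take $P_0=zR$, with $R$ as above, and let $\zeta$ be the small root of a nearby $P$. If $\operatorname{Im}\zeta\neq0$, the same computation at $y=(P,\bar P)$ gives
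\[
 \mu_{-1,1}(P)=I(P)+\pi i\,\sgn(\operatorname{Im}\zeta)
 \left(\Res(y,\zeta)-\Res(y,\bar\zeta)\right).
\]
The difference of the residues is a Laurent series in $\operatorname{Im}\zeta$, with analytic coefficients. Since the left side is smooth, this difference vanishes. The variety of quadruples $(P_1,z_1,P_2,z_2)$ with $P_i(z_i)=0$ is irreducible. So, for generic $y=(P_1,P_2)$, the residue at any root of $P_1$ equals the residue at any root of $P_2$. Again all residues are equal.

Let $Z(y)$ be their common value. Suppose that $y_0\in Y$ has a finite root, of multiplicity $j$. The integral of $\Omega_y/(2\pi ij)$ over a small circle around that root extends $Z$ holomorphically to a neighborhood of $y_0$. Only one point of $Y$ has no finite root, and $\dim_\CC Y\geq2$. By Hartogs' theorem, $Z\in\fg$. The equivariance of $\Omega$ implies that $Z$ is $\Gamma$-invariant. So $Z=0$ by Lemma \ref{lemma:finite}, and all the integrals over small circles vanish.
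\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
By Lemma \ref{lemma:residue}, $\int_s^t\Omega_y$ does not depend on the complex path from $s$ to $t$. For $s,t\in D$, it is a holomorphic vector field on $Y_s\cap Y_t$. These vector fields form an equivariant \v{C}ech cocycle. As $H^1(Y,TY)=0$, there are holomorphic vector fields $f_s$ on $Y_s$ with
\[
 \int_s^t\Omega=f_t-f_s.
\]
For $g\in\Gamma$, the fields $f_{g(s)}-g_*f_s$ agree on overlaps. They define a cocycle of $\Gamma$ with values in $\fg$. By Lemma \ref{lemma:finite}, after adding one element of $\fg$ to all $f_s$, we may assume that $g_*f_s=f_{g(s)}$.

On the chosen component of $U_0$, subtract the real part of $f_0$ from $h_0$. If there is a second component, do the same there. Since $f_0$ is $a$-invariant, (\ref{eqn:h0}) and (\ref{eqn:equiv}) still hold with $w=0$ and $E=0$. The new jumps are equivariant, and
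\begin{equation}
\label{eqn:zero}
 \mu_{s,t}(P)=0\quad\text{if $P$ has no root in $[s,t]$.}
\end{equation}
We claim that they vanish identically. If $\KK=\CC$, this follows by density.

Suppose that $\KK=\RR$. For a simple real root $y$ of $P$, let $\nu(P,y)$ be the jump at $P$ over a short interval around $y$. By (\ref{eqn:zero}), it does not depend on the interval. It is smooth and $\Gamma$-equivariant, and by continuity it is equivariant under all real translations. The pairs $(P,y)$ have global coordinates given by
\[
 P(z)=\pm(z-y)R(z-y),\qquad R=1+x_1z+\dots+x_{n-1}z^{n-1}.
\]
The projection $(P,y)\mapsto P$ is a local diffeomorphism. So $\nu$ gives vector fields $\nu_+$ and $\nu_-$ in the coordinates $(y,x)$, one for each sign. They coincide if $M=\RR\PP^n$. Their coefficients do not depend on $y$, and the fields are invariant under $y\mapsto ky$, $x_m\mapsto k^{-m}x_m$. The coefficient $\phi$ of $\partial/\partial y$ therefore satisfies $\phi(k^{-1}x_1,k^{-2}x_2,\dots)=k\phi(x)$, which forces $\phi=0$. The other coefficients are polynomials, by Lemma \ref{lemma:contract}. Thus $\nu_\pm(P,y)$ extends algebraically to simple complex roots of complex polynomials, and it is a tangent vector at $P$ that does not move the root $y$.

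Consider again $P_0=z^2R$ and the roots $z_\pm=m\pm\sqrt\Delta$. Near $P_0$, the smooth field $\mu_{-1,1}$ vanishes for $\Delta<0$, and equals $\nu_+(P,z_+)+\nu_-(P,z_-)$ for $\Delta>0$. This sum is meromorphic in $\sqrt\Delta$ and vanishes to infinite order at $\Delta=0$. So it is zero. By irreducibility,
\[
 \nu_+(P,z)=-\nu_-(P,z')
\]
for any two distinct roots $z,z'$ of a generic complex polynomial $P$. It follows that $\nu_+(P,z)$ moves neither $z$ nor any other root. Hence $\nu_+=\nu_-=0$. The jumps thus vanish at all polynomials with simple roots, and the claim follows by density.

The fields $h_s$ now agree on overlaps and define $h\in\fX$. By (\ref{eqn:equiv}), $c=d_0h$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:split}}
\label{sec:split}
We have to remove the term $\|c\|_{\sigma_0}$ from Corollary \ref{cor:garding}. We begin with an estimate for coboundaries.

\begin{lemma}
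\label{lemma:primitive}
Every $c\in d_0\fX$ can be written as $d_0h$ with $\|h\|_r\leq C_r\|c\|_{r+N}$ for all $r$.
\end{lemma}
\begin{proof}
Let $c=d_0h'$. Then $w=0$, and $f=h'-h_0$ is $a$-invariant on $U_0$. So $f$ is a polynomial of weight zero. We have $h_s=h'-b_{s*}f$, and hence $h'-Gc=\sum_s\chi_sb_{s*}f$. This lies in a finite dimensional subspace $F\subset\fX$ that does not depend on $c$. Thus $\Pi c\in d_0F$. Choose a linear right inverse $J:d_0F\to F$ of $d_0$, and put $h=Gc+J\Pi c$. Then $d_0h=c$, and $\|J\Pi c\|_r\leq C_r\|\Pi c\|_0\leq C_r'\|c\|_N$.
\end{proof}

Put $|c|=\inf_{h\in\fX}\|c-d_0h\|_{\sigma_0}$. We claim that there are $\sigma_1 \geq \sigma_0$ and $C$ such that
\begin{equation}
\label{eqn:closed}
 |c|\leq C\|d_1c\|_{\sigma_1}\quad\text{for all $c$.}
\end{equation}
Otherwise there are cochains $c_j$ with $|c_j|=1$, $\|c_j\|_{\sigma_0}\leq2$ and $\|d_1c_j\|_j\to0$. By Corollary \ref{cor:garding}, the sequence $\Pi c_j$ is bounded in every $C^r$-norm. So a subsequence converges in the $C^\infty$-topology. Its limit $c_\infty$ satisfies $d_1c_\infty=0$ and $|c_\infty|=1$, which contradicts Proposition \ref{prop:vanishing}.

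Now let $c$ be any cochain. There is $c'\in c+d_0\fX$ with $\|c'\|_{\sigma_0}\leq2C\|d_1c\|_{\sigma_1}$. This follows from (\ref{eqn:closed}) if $d_1c\neq0$, and from Proposition \ref{prop:vanishing} otherwise. Since $d_1c'=d_1c$, Corollary \ref{cor:garding} gives
\[
 \|\Pi c'\|_r\leq C_r\|d_1c\|_{r+\sigma_1}.
\]
The cochain $c-\Pi c'$ lies in $d_0\fX$, and its $C^r$-norm is at most $C_r\|c\|_{r+\sigma_1}$. By Lemma \ref{lemma:primitive}, it equals $d_0h$ with $\|h\|_r\leq C_r\|c\|_{r+\sigma_1+N}$. As $c-d_0h=\Pi c'$, the proposition holds with $\sigma=\sigma_1+N$. This completes the proof of the Main Theorem.
\qed

\section{An $S$-arithmetic group acting on binary forms}
\label{sec:app}
Regarding polynomials as binary forms of degree $n$, we extend the action $\rho_0$ on $\RR\PP^n$ to $\PGL_2(\RR)$. Let $\Lambda_k$ be the subgroup generated by $a$, $b$ and $\iota(z)=-1/z$. If $k=p$ is prime, then $\Lambda_p$ consists of the elements of $\PGL_2(\ZZ[1/p])$ with positive determinant. This group does not have Property (T), and for $n\geq4$ the ambient Lie group has no open orbit in $\RR\PP^n$.

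\begin{prop}
For all $k\geq2$ and $n\geq2$, the action of $\Lambda_k$ on $\RR\PP^n$ is locally rigid.
\end{prop}
\begin{proof}
Let $\rho$ be a nearby action. After a conjugation $C^1$-close to the identity, we may assume that $\rho=\rho_0$ on $\Gamma$. Since $\iota a\iota^{-1}=a^{-1}$, the diffeomorphism $\kappa=\rho(\iota)\circ\rho_0(\iota)^{-1}$ commutes with $a$. It is close to the identity, and we show that it equals the identity.

The map $\kappa$ preserves the basin $U_0$ of the sink of $a$. Its components there satisfy $\kappa_i\circ a=k^{-i}\kappa_i$. By the Taylor estimate of Lemma \ref{lemma:contract}, they are polynomials. The same holds for $\kappa^{-1}$, and also in the affine chart $\{\deg P=n\}$, which is the basin of the sink of $a^{-1}$. So $\kappa$ extends to an algebraic automorphism of the union of the two complexified charts. The complement of this union in $\CC\PP^n$ has codimension two. Hence the extension preserves $\mathcal O(1)$ and acts on its sections, so it is projective. As it commutes with $a$, it is diagonal in the basis $1,z,\dots,z^n$.

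The element $\theta=\iota b$ has order three, and permutes $0,-1,\infty$ cyclically. So $(\kappa\circ\rho_0(\theta))^3=\mathrm{id}$. On the diagonal subgroup, the map $\kappa\mapsto(\kappa\circ\rho_0(\theta))^3$ has derivative
\[
 \xi\mapsto\xi+\theta_*\xi+\theta_*^2\xi
\]
at the identity. It suffices to show that this derivative is injective. Decompose $\mathfrak{sl}_{n+1}(\RR)$ into the spaces of binary forms of degree $2j$, $1\leq j\leq n$. In each summand, the diagonal elements are the multiples of the form $\xi$ that has $0$ and $\infty$ as roots of multiplicity $j$. The forms $\theta_*\xi$ and $\theta_*^2\xi$ vanish at $-1$, while $\xi$ does not. So the sum is non-zero, and the derivative is injective.
\end{proof}

\end{document}
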